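\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\BlackBox}{\rule{1.5ex}{1.5ex}}
\newenvironment{proof}[1][Proof]{\par\noindent{\bf #1\ }}{\hfill\BlackBox\\[2mm]}

\begin{document}
\title{Paths, stars and wyes in trees by double counting}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We return to the theorem of Bubeck, Edwards, Mania and Supko that the numbers of
$5$-vertex wyes, stars and paths in a tree satisfy $Y\le 9S+P+6$. We prove it by
double counting, together with the fact that a product of two consecutive integers
is nonnegative. There is no induction and no case analysis, and the only polynomials
to be expanded are quadratic. The argument also gives a sharper bound and identifies
all the extremal trees.
\end{abstract}

\section{Introduction}
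There are three trees on five vertices: the path, the star, and the \emph{wye},
which has a vertex of degree $3$. Given a finite tree $T$, let $P$, $S$ and $Y$ be
the numbers of its subtrees of these three shapes. In their work on local profiles
of trees, Bubeck and Linial \cite{BL} (BL below) showed that $Y\le 36S+P+4$, and
asked in [Open problem 1, BL] whether $36$ can be lowered to $9$ at the cost of a
larger additive constant. Bubeck, Edwards, Mania and Supko \cite{BEMS} (BEMS below)
showed that it can, and thereby determined a face of the set of $5$-profiles. The
purpose of this note is to give a short proof of their result.

\begin{theorem}[BEMS]\label{th:main}
For every finite tree,
\[
Y\le 9S+P+6 .
\]
\end{theorem}

The closest earlier work is a second proof of Theorem \ref{th:main}, found by GPT-5
and reported by Bubeck, Sellke and Yin in \cite[Section IV.3]{BSY} (BSY below). As
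we recall it, that proof is also short, and rests on an exact algebraic identity in
the degrees. We therefore claim no priority for the idea of replacing induction by a
sum of nonnegative local terms, and the total slack in our argument may well be
their identity in another notation. The simplification we offer is that no such
identity has to be stated or verified: each term is read off as a number of small
subtrees, and the coefficient $9$ appears as $3+6$. We did not have the text of the
BSY proof at hand, so we have not been able to confirm this comparison line by line.

The proof also shows when the bound is attained. In particular the constant $6$
cannot be lowered, even for large trees.

\begin{theorem}\label{th:eq}
A tree satisfies $Y=9S+P+6$ if and only if one of the following holds.
\begin{itemize}
\item Its non-leaf vertices form a path along which the degrees are
$3,4,\dots,4,3$, with at least two $4$'s.
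\item It has exactly four non-leaf vertices: one of degree $4$, and three
neighbors of that vertex, each of degree $3$.
\end{itemize}
\end{theorem}

Throughout, $d(v)$ is the degree of a vertex $v$. A \emph{cherry} is a path with two
edges and a \emph{claw} is a star with three edges, while the word \emph{star} alone
refers to the one with four edges. We write $V$ and $C$ for the numbers of cherries
and claws in $T$. Thus $V=\sum_v\binom{d(v)}2$ and $S=\sum_v\binom{d(v)}4$.

\section{Proof of Theorem \ref{th:main}}\label{sec:proof}
The BEMS proof first removes the vertices of degree $2$, then checks the trees of
maximum degree at most $4$, and finally handles larger degrees by induction, using
four ways of cutting a tree. We keep two ingredients of its middle step, both of
which have counterparts in BL: subtrees are counted at a central vertex, and the
additive constant comes from the degree sum of a tree. No cutting is needed, and all
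degrees are treated alike.

We may assume that $T$ has at least two vertices. For a vertex $v$ put
\[
a(v)=\text{the number of vertices at distance $2$ from $v$},
\qquad b(v)=\binom{d(v)-1}{2}.
\]
The idea is that wyes are counted by $ab$, whereas $\binom a2$ counts paths (and
claws) and $\binom b2$ counts stars.

\begin{lemma}\label{lem:count}
With all sums taken over the vertices of $T$,
\[
\sum ab=Y,\quad \sum\binom a2=P+3C,\quad \sum\binom b2=3S,\quad
\sum a=2V,\quad \sum(b+1)=V+2 .
\]
\end{lemma}

\begin{proof}
We take the five sums in order.
\begin{enumerate}
\item A wye whose vertex of degree $3$ is $v$ consists of a cherry with an end at
$v$ and two of the other $d(v)-1$ edges at $v$.
\item Take two vertices at distance $2$ from $v$. If they are reached through
different neighbors of $v$, they are the ends of a $5$-vertex path with middle
vertex $v$. Otherwise they and $v$ are the three leaves of a claw. Each path arises
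once and each claw three times.
\item Since $b=\frac{(d-1)(d-2)}2$ and $b-1=\frac{d(d-3)}2$, we have the classical
identity $\binom b2=3\binom d4$.
\item A cherry has two ends.
\item We have $b+1=\binom d2+(2-d)$, and $\sum(2-d)=2$ in a tree.
\end{enumerate}
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:main}]
At each vertex $(a-b-2)(a-b-3)\ge0$, because $a-b$ is an integer. Equivalently,
\begin{equation}\label{eq:vertex}
ab\le\binom a2+\binom b2+3(b+1)-2a .
\end{equation}
Summing over the vertices and using Lemma \ref{lem:count}, we get
\begin{equation}\label{eq:sharp}
Y\le 3S+P+6+(3C-V).
\end{equation}
Next consider a cherry, and let $m$ be the number of other edges at its middle
vertex. It lies in $m$ claws and in $\binom m2$ stars, and $(m-1)(m-2)\ge0$ gives
\begin{equation}\label{eq:cherry}
m-1\le\binom m2 .
\end{equation}
A claw contains three cherries and a star contains six, so summing over the cherries
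yields $3C-V\le 6S$. With \eqref{eq:sharp}, this is the theorem.
\end{proof}

Note that \eqref{eq:sharp} is strictly stronger than Theorem \ref{th:main} as soon as
$T$ has a vertex of degree $2$ or of degree at least $5$. The shifts $2$ and $3$ in
\eqref{eq:vertex} are suggested by the $1$-millipedes and $2$-millipedes of BL, whose
limiting profiles are the endpoints of the face in question. At a leaf of these trees
$a-b$ equals $2$ and $3$ respectively.

\section{The trees that attain the bound}\label{sec:eq}
Only two inequalities were used above, so Theorem \ref{th:eq} comes down to asking
when both are tight.

\medskip
\begin{proof}[Proof of Theorem \ref{th:eq}]
We may assume that $T$ has at least three vertices. Equality holds in Theorem
\ref{th:main} if and only if it holds in \eqref{eq:cherry} for every cherry and in
\eqref{eq:vertex} for every vertex. The first condition says that every non-leaf has
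degree $3$ or $4$. The second says that $a-b\in\{2,3\}$ at every vertex.

Assume the first condition, and call the list of degrees of the non-leaf neighbors of
$v$ the \emph{type} of $v$. Since $a(v)=\sum_{u\sim v}(d(u)-1)$, the second condition
holds automatically at the leaves, and elsewhere it reads as follows.
\begin{itemize}
\item If $d(v)=3$, then $a(v)\in\{3,4\}$, that is, $v$ has type $(4)$ or $(3,3)$.
\item If $d(v)=4$, then $a(v)\in\{5,6\}$, that is, $v$ has type $(3,4)$, $(4,4)$ or
$(3,3,3)$.
\end{itemize}
The trees listed in the theorem meet these requirements.

Conversely, suppose that $T$ meets them. A vertex of type $(3,3)$ has two neighbors of
degree $3$, and these must again have type $(3,3)$. As $T$ is finite and has no cycle,
this type does not occur. Hence every vertex of degree $3$ is adjacent to two leaves
and to one vertex of degree $4$. It follows that the vertices of degree $4$ form a
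nonempty subtree. This subtree is a path, since no type contains more than two $4$'s.
If the path is a single vertex, that vertex has type $(3,3,3)$, and $T$ is the second
tree in the theorem. Otherwise its ends have type $(3,4)$ and its inner vertices have
type $(4,4)$, and $T$ belongs to the first family.
\end{proof}

\begin{thebibliography}{9}

\bibitem{BSY}
S.~Bubeck, C.~Coester, R.~Eldan, T.~Gowers, Y.~T. Lee, A.~Lupsasca, M.~Sawhney,
R.~Scherrer, M.~Sellke, B.~K. Spears, D.~Unutmaz, K.~Weil, S.~Yin, and
N.~Zhivotovskiy.
\newblock Early science acceleration experiments with GPT-5.
\newblock arXiv:2511.16072, 2025. Section IV.3, Inequalities on subgraph counts in
trees, by S.~Bubeck, M.~Sellke, and S.~Yin.

\bibitem{BEMS}
S.~Bubeck, K.~Edwards, H.~Mania, and C.~Supko.
\newblock On paths, stars and wyes in trees.
\newblock arXiv:1601.01950, 2016.

\bibitem{BL}
S.~Bubeck and N.~Linial.
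\newblock On the local profiles of trees.
\newblock {\em Journal of Graph Theory}, 81(2):109--119, 2016.

\end{thebibliography}
\end{document}
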